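\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\env}{\operatorname{env}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title{Ex post envy in envy-free random assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random assignment is carried out by drawing a deterministic assignment. Even if it is envy-free with respect to stochastic dominance, a poor choice of lottery can leave one agent envying another almost surely. It has been conjectured that some lottery always keeps every such probability at most $1/2$. We disprove the conjecture and determine the best possible guarantee to within $0.035$. For any number of agents, the lottery of maximum entropy keeps every envy probability at most $1/2+1/(2\pi)<0.66$. An explicit lottery with nearly this guarantee can be found in randomized polynomial time. On the other hand, no guarantee below $5/8$ is possible, even for assignments that are stochastic dominance efficient. The upper bound is compatible with Pareto optimality for all robust ex post efficient assignments, including the probabilistic serial assignment. For assignments that are only ex post efficient, insisting on Pareto optimal outcomes can push an envy probability arbitrarily close to one.
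\end{abstract}

\begin{keyword}
Random assignment \sep envy-freeness \sep efficiency \sep permanents\\
\emph{JEL}: C63, C78, and D63
\end{keyword}

\maketitle

Envy-freeness asks that nobody would rather have what somebody else received~\cite{Foley}. With indivisible objects this is usually impossible, which is a principal reason for allocating them by lottery. In the \emph{random assignment problem}, $n$ agents rank $n$ objects, and a \emph{random assignment} is a bistochastic matrix giving the probability that each agent receives each object. It is \emph{SD-envy-free} if every agent's row stochastically dominates every other row according to her ranking. The probabilistic serial rule always returns such a matrix~\cite{BM}.

What the agents finally receive is a deterministic assignment, drawn from a \emph{decomposition} of the matrix~\cite{Birkhoff}. A matrix typically has many decompositions, and they can differ greatly in their ex post properties. Aziz, Mackenzie, Xia and Ye~\cite{AMXY} examined this issue for efficiency. They proved that deciding whether some decomposition uses only Pareto optimal assignments is NP-complete, and they called a matrix \emph{robust ex post efficient} if all its decompositions do so. Other work shows how to make every outcome approximately fair when agents receive many objects~\cite{BCKM,AFSV}. Those guarantees allow an error of about one object, so they say little when each agent receives just one.

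In this paper we ask \emph{how much of the fairness of a random assignment can be retained in its implementation}. We measure this by the probability that one given agent ends up envying another. If two agents have the same strict ranking, one of them always envies the other, so $1/2$ is the most that can be hoped for. Random serial dictatorship~\cite{AS} attains $1/2$, since an agent can only envy those who chose before her. However, it is neither SD-envy-free nor SD-efficient~\cite{BM}.

Kawase, Suksompong, Sumita and Yokoi~\cite{KSSY} introduced this criterion and called a decomposition \emph{envy-free} if all its envy probabilities are at most $1/2$. They showed that every SD-envy-free matrix has such a decomposition if there are at most three agents or at most two distinct rankings, and left the general case open. Li, He and Li~\cite{LHL} settled the case of four agents and state the general assertion as their Conjecture~1. They also showed that the decision problem is hard for arbitrary matrices. We know of no earlier general bound that stays below one as $n$ grows.

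\paragraph{Contributions}
We first prove that every SD-envy-free assignment has a decomposition whose envy probabilities are at most
\[
\kappa:=\frac12+\frac1{2\pi}=0.6591\ldots
\]
The decomposition of maximum entropy has this property, and it depends only on the matrix. Maximum entropy is an established way of rounding fractional matchings~\cite{AsSa}. Our contribution is a bound on the total correlation between the objects of two agents, which we derive from Alexandrov's inequality for permanents. The guarantee improves to $1/2+O(\log k/k)$ if every row occurs at least $k$ times. We also give a randomized polynomial-time algorithm that achieves $\kappa+\varepsilon$.

We then show that the conjectured bound of $1/2$ is false. There are SD-envy-free and SD-efficient assignments for which every decomposition has an envy probability arbitrarily close to $5/8$ or higher. The best general guarantee therefore lies between $0.625$ and $0.660$. We do not determine its exact value.

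Finally, we consider decompositions into Pareto optimal assignments. Robust ex post efficiency preserves the guarantee $\kappa$, whereas ex post efficiency preserves no guarantee below one. Table~\ref{tab:summary} collects the bounds.

\begin{table}[h]
\centering\small
\begin{tabular}{llcc}
\toprule
SD-envy-free assignments & Decompositions & Lower bound & Upper bound\\
\midrule
all & all & $5/8$ (Thm.~\ref{th:lower}) & $\kappa$ (Thm.~\ref{th:upper})\\
robust ex post efficient & Pareto optimal & $5/8$ (Thm.~\ref{th:lower}) & $\kappa$ (Cor.~\ref{cor:robust})\\
ex post efficient & Pareto optimal & $1$ (Thm.~\ref{th:expost}) & $1$ (trivial)\\
\bottomrule
\end{tabular}
\caption{The smallest bound on envy probabilities that can be guaranteed for all $n$.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\paragraph{Assignment setting}
There is a set $N$ of $n\ge2$ agents and a set $O$ of $n$ objects. Agent $i$ has a strict ranking $\succ_i$ of $O$, with weak part $\succsim_i$. We write rankings as lists, best object first. An \emph{upper set} of agent $i$ is a set of the form $\{o:o\succsim_i a\}$.

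A \emph{random assignment} is a nonnegative matrix $p=[p(i)(o)]$ whose rows and columns sum to one. We write $p(i)(U)=\sum_{o\in U}p(i)(o)$. A \emph{deterministic assignment} is a bijection $\sigma:N\to O$, which we identify with its permutation matrix. It is \emph{consistent} with $p$ if $p(i)(\sigma(i))>0$ for all $i$. A \emph{decomposition} of $p$ is a probability distribution over deterministic assignments with mean $p$.

A row $x$ \emph{SD-dominates} a row $y$ for agent $i$ if $x(U)\ge y(U)$ for all her upper sets $U$. The assignment $p$ is \emph{SD-envy-free} if $p(i)$ SD-dominates $p(j)$ for agent $i$, for all $i$ and $j$. For a distribution $D$ over deterministic assignments, let
\[
\env_{ij}(D)=\Pr_{\sigma\sim D}[\sigma(j)\succ_i\sigma(i)],
\qquad
\env(D)=\max_{i\ne j}\env_{ij}(D).
\]

\begin{example}[Choice of decomposition]
Let all agents have the ranking $o_1,\dots,o_n$, and let every entry of $p$ be $1/n$. The uniform distribution over all $n!$ assignments has $\env(D)=1/2$. The uniform distribution over the $n$ cyclic shifts of one assignment also decomposes $p$, but has $\env(D)=1-1/n$.
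\end{example}

A deterministic assignment is \emph{Pareto optimal} if no other one makes some agent better off and nobody worse off. A decomposition is Pareto optimal if all assignments in its support are. The assignment $p$ is \emph{ex post efficient} if some decomposition of it is Pareto optimal, and \emph{robust ex post efficient} if every decomposition is. It is \emph{SD-efficient} if there is no random assignment $q\ne p$ such that $q(i)$ SD-dominates $p(i)$ for every agent $i$.

\paragraph{Known results}
We use the following facts.

\begin{fact}[Birkhoff~\cite{Birkhoff}]\label{f:birk}
Every random assignment $p$ has a decomposition, and one can be computed in polynomial time. Every deterministic assignment consistent with $p$ has positive probability in some decomposition.
\end{fact}

The second statement follows by subtracting a small multiple of the given assignment from $p$ and decomposing the rest.

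\begin{fact}[{\cite[Lemma 3]{BM}}]\label{f:list}
A random assignment $p$ is SD-efficient if and only if the objects can be listed so that $b$ precedes $a$ whenever some agent $i$ has $p(i)(a)>0$ and $b\succ_i a$. In particular, a deterministic assignment with such a list is Pareto optimal.
\end{fact}

\begin{fact}[\cite{AMXY}]\label{f:robust}
Every SD-efficient assignment is robust ex post efficient.
\end{fact}

\begin{fact}[Alexandrov's inequality~\cite{Alex}; see {\cite[Chapter 12]{vLW}}]\label{f:alex}
Let $x,w_3,\dots,w_n\in\mathbb R^n$ have positive entries, and let $y\in\mathbb R^n$ be arbitrary. Then the permanents of the matrices with the indicated rows satisfy
\[
\per(x,y,w_3,\dots,w_n)^2\ \ge\ \per(x,x,w_3,\dots,w_n)\,\per(y,y,w_3,\dots,w_n).
\]
\end{fact}

\begin{remark}\label{r:uniform}
Suppose that $p(i)$ and $p(j)$ are uniform on sets of the same size. Then $p(i)$ SD-dominates $p(j)$ for agent $i$ exactly when, for every $\ell$, she weakly prefers the $\ell$th best object of her own set to the $\ell$th best object of the other set.
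\end{remark}

\section{Maximum entropy decompositions}

The decompositions of $p$ form a nonempty polytope, and entropy is strictly concave. Hence $p$ has a unique decomposition of maximum entropy. We denote it by $D_p$.

\begin{theorem}\label{th:upper}
Let $p$ be a random assignment, and let $i\ne j$ be agents such that $p(i)$ SD-dominates $p(j)$ for $i$. Then $\env_{ij}(D_p)\le\kappa$. If every row of $p$ occurs at least $k$ times, then also
\[
\env_{ij}(D_p)\le\frac12+\frac{3+2\ln k}{2\pi k}.
\]
In particular, every SD-envy-free assignment has a decomposition $D$ with $\env(D)\le\kappa$.
\end{theorem}

If the objects of $i$ and $j$ were drawn independently, dominance would give an envy probability of at most $1/2$. The task is to control their dependence. For a nonnegative matrix $W$ with rows $w_1,\dots,w_n$ and positive permanent, define
\[
D_W(\sigma)=\frac1{\per W}\prod_{h\in N}w_h(\sigma(h)).
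\]
We will see that $D_p$ has this form. In the next two lemmas $W$ has positive entries, $\sigma\sim D_W$, and $\mu$ and $\nu$ are the distributions of $\sigma(i)$ and $\sigma(j)$ for two fixed agents $i\ne j$.

\begin{lemma}\label{l:corr}
There are vectors $f(a),g(b)$ in a Euclidean space, for $a,b\in O$, such that
\[
\Pr[\sigma(i)=a,\ \sigma(j)=b]=\mu(a)\nu(b)\bigl(1+\langle f(a),g(b)\rangle\bigr),
\]
and
\[
\sum_a\mu(a)\|f(a)\|^2\le1,\qquad \sum_b\nu(b)\|g(b)\|^2\le1 .
\]
\end{lemma}

\begin{proof}
For $x,y\in\mathbb R^O$, let $Z(x,y)$ be the permanent of $W$ with rows $i$ and $j$ replaced by $x$ and $y$, divided by $\per W$. This is a symmetric bilinear form. Put
\[
\alpha=w_i,\qquad \beta=w_j,\qquad A=Z(\alpha,\alpha)>0,\qquad B=Z(\beta,\beta)>0 .
\]
Note that $Z(\alpha,\beta)=1$. By Fact~\ref{f:alex}, the form $-Z$ is positive semidefinite on each of the subspaces
\[
\alpha^\perp=\{y:Z(\alpha,y)=0\},\qquad \beta^\perp=\{x:Z(x,\beta)=0\}.
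\]

Let $e_a$ be the unit vector of object $a$. The probability in the statement equals $\alpha(a)\beta(b)Z(e_a,e_b)$. Hence $\mu(a)=\alpha(a)Z(e_a,\beta)$ and $\nu(b)=\beta(b)Z(\alpha,e_b)$, and these numbers are positive. Define
\[
x_a=\frac{\alpha(a)}{\mu(a)}e_a-\alpha,
\qquad
y_b=\frac{\beta(b)}{\nu(b)}e_b-\beta .
\]
Then $x_a\in\beta^\perp$ and $y_b\in\alpha^\perp$, and so
\begin{equation}\label{e:joint}
\frac{\Pr[\sigma(i)=a,\ \sigma(j)=b]}{\mu(a)\nu(b)}=Z(\alpha+x_a,\beta+y_b)=1+Z(x_a,y_b).
\end{equation}
Two rows cannot use the same column, so $Z(e_a,e_a)=0$ and thus $Z(\alpha+x_a,\alpha+x_a)=0$. Average this identity with weights $\mu(a)$, using $\sum_a\mu(a)x_a=0$, and do the same for the $y_b$. We obtain
\begin{equation}\label{e:trace}
-\sum_a\mu(a)Z(x_a,x_a)=A,
\qquad
-\sum_b\nu(b)Z(y_b,y_b)=B .
\end{equation}

It remains to place both families in the same subspace. For $y\in\alpha^\perp$, let
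\[
y'=y-\frac{Z(y,\beta)}{B}\,\beta\ \in\ \beta^\perp .
\]
Then $Z(x,y)=Z(x,y')$ for all $x\in\beta^\perp$. The vector $\gamma=\beta-\alpha/A$ lies in $\alpha^\perp$, and it satisfies $-Z(\gamma,\gamma)=1/A-B$ and $Z(y,\gamma)=Z(y,\beta)$. The Cauchy--Schwarz inequality for $-Z$ on $\alpha^\perp$ therefore gives $Z(y,\beta)^2\le-Z(y,y)(1/A-B)$. Consequently
\begin{equation}\label{e:proj}
-Z(y',y')=-Z(y,y)+\frac{Z(y,\beta)^2}{B}\ \le\ \frac{-Z(y,y)}{AB}.
\end{equation}

Take as Euclidean space $\beta^\perp$ with the inner product $-Z$, modulo its null vectors. Set $f(a)=x_a/\sqrt A$ and $g(b)=-\sqrt A\,y_b'$. Then $\langle f(a),g(b)\rangle=Z(x_a,y_b)$, so \eqref{e:joint} is the required formula. The two bounds follow from \eqref{e:trace} and \eqref{e:proj}.
\end{proof}

The next lemma allows a small failure of dominance, which we need for a limit argument and for the algorithm. Let $\Delta$ be the maximum of $\nu(U)-\mu(U)$ over the upper sets $U$ of agent $i$. Taking $U=O$ shows that $\Delta\ge0$.

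\begin{lemma}\label{l:envy}
We have $\env_{ij}(D_W)\le\kappa+\Delta$. If $i$ and $j$ lie in disjoint sets $I$ and $J$ of $k$ agents each, and the rows of $W$ are equal within $I$ and equal within $J$, then
\[
\env_{ij}(D_W)\le\frac12+\frac{3+2\ln k}{2\pi k}+\Delta .
\]
\end{lemma}

\begin{proof}
List the objects from best to worst for agent $i$. In this order, cut $[0,1)$ into consecutive intervals $K_a$ of lengths $\mu(a)$, and also into consecutive intervals $K'_b$ of lengths $\nu(b)$. Given $\sigma$, draw $S$ uniformly from $K_{\sigma(i)}$ and, independently, $T_0$ uniformly from $K'_{\sigma(j)}$. Write $\{u\}$ for the fractional part of $u$, and let $T=\{T_0-\Delta\}$. Each of $S$, $T_0$ and $T$ is uniform on $[0,1)$.

Suppose that $\sigma(j)\succ_i\sigma(i)$, and let $U=\{o:o\succsim_i\sigma(j)\}$. Then
\[
T_0<\nu(U)\le\mu(U)+\Delta\le S+\Delta ,
\]
so either $T_0<\Delta$ or $T<S$. Therefore
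\[
\env_{ij}(D_W)\le\Delta+\Pr[T<S].
\]

For $s,t\in[0,1)$, the indicator of $t<s$ equals $s-t+\{t-s\}$. Since $\E S=\E T$, we get $\Pr[T<S]=\E\{T-S\}$. The Fourier series
\[
\{u\}=\frac12-\sum_{m\ne0}\frac{e^{2\pi\iu mu}}{2\pi\iu m}
\]
converges in $L^2$, and $(S,T)$ has a bounded density. Hence
\begin{equation}\label{e:fourier}
\Pr[T<S]\le\frac12+\sum_{m\ne0}\frac{|c_m|}{2\pi|m|},
\qquad\text{where } c_m=\E\,e^{2\pi\iu m(T-S)} .
\end{equation}

By Lemma~\ref{l:corr}, the density of $(S,T)$ is $1+\langle F(s),G(t)\rangle$, where $F(s)=f(a)$ for $s\in K_a$, and $G(t)=g(b)$ for $\{t+\Delta\}\in K'_b$. Moreover $\int\|F\|^2\le1$ and $\int\|G\|^2\le1$. Let $F_\ell$ and $G_\ell$ be the coordinates of $F$ and $G$ in an orthonormal basis, and let $\widehat F_\ell(m)=\int_0^1F_\ell(s)e^{-2\pi\iu ms}\,ds$. For $m\ne0$ we have $c_m=\sum_\ell\widehat F_\ell(m)\,\overline{\widehat G_\ell(m)}$. The Cauchy--Schwarz inequality and Parseval's identity give
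\begin{equation}\label{e:sum}
\sum_{m\ne0}|c_m|\le\Bigl(\int\|F\|^2\Bigr)^{1/2}\Bigl(\int\|G\|^2\Bigr)^{1/2}\le1 .
\end{equation}
Together with \eqref{e:fourier}, this proves the first bound.

For the second bound we show that $|c_m|\le1/k$ for $m\ne0$. Let $h$ be a real function on $O$ with mean zero under $\mu$, and let $i_1\ne i_2$ be agents of $I$. Let $Z'$ be the form defined like $Z$, but for the rows $i_1$ and $i_2$. Both of these rows equal $\alpha=w_i$. Writing $h\alpha$ for the entrywise product, we have $Z'(\alpha,h\alpha)=\E\,h(\sigma(i_2))=0$. Fact~\ref{f:alex} then yields
\[
\E\bigl[h(\sigma(i_1))\,h(\sigma(i_2))\bigr]=Z'(h\alpha,h\alpha)\le0 .
\]
Thus the average of $h(\sigma(i'))$ over $i'\in I$ has second moment at most $\frac1k\sum_a\mu(a)h(a)^2$. Treating real and imaginary parts separately extends this to complex $h$, and the same holds for $J$.

Now $c_m=\E[\phi(\sigma(i))\psi(\sigma(j))]$, where
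\[
\phi(a)=\E[e^{-2\pi\iu mS}\mid\sigma(i)=a],\qquad
\psi(b)=\E[e^{2\pi\iu mT}\mid\sigma(j)=b].
\]
These functions have mean zero and modulus at most one. Since $D_W$ is symmetric within $I$ and within $J$, we may replace the two factors by their averages over $I$ and over $J$. The Cauchy--Schwarz inequality gives $|c_m|\le1/k$. Use this in \eqref{e:fourier} for $|m|\le k$, and use \eqref{e:sum} for $|m|>k$. The sum is then at most
\[
\frac{1+\ln k}{\pi k}+\frac1{2\pi k}=\frac{3+2\ln k}{2\pi k}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Every assignment consistent with $p$ has positive probability under $D_p$. Otherwise, by Fact~\ref{f:birk}, we could mix in a small amount of a decomposition that uses it, and this would raise the entropy because $-x\ln x$ has infinite slope at zero. The Lagrange conditions for the marginal constraints now show that there are numbers $\theta_{h,o}$ such that $D_p(\sigma)$ is proportional to $\exp(\sum_h\theta_{h,\sigma(h)})$ for all consistent $\sigma$. Thus $D_p=D_W$, where $w_h(o)=e^{\theta_{h,o}}$ if $p(h)(o)>0$ and $w_h(o)=0$ otherwise.

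By uniqueness, $D_p$ is invariant under permuting agents whose rows in $p$ are equal. Averaging $\theta$ over these permutations, we may assume that such agents also have equal rows in $W$.

Replace the zeros of $W$ by $\eta>0$, and let $\eta$ tend to zero. The resulting distributions tend to $D_p$. Since $p(i)$ SD-dominates $p(j)$, the corresponding values of $\Delta$ tend to zero. Lemma~\ref{l:envy} gives the first bound, and it gives the second if $p(i)\ne p(j)$. If $p(i)=p(j)$, then the events $\sigma(j)\succ_i\sigma(i)$ and $\sigma(i)\succ_i\sigma(j)$ are equally likely, so $\env_{ij}(D_p)\le1/2$.
\end{proof}

\begin{remark}
The proof applies unchanged when rankings have ties, with envy meaning strict preference. One lists the objects in any order that refines the ranking of agent $i$. Since the theorem concerns one pair of agents at a time, it also covers objects with several copies and unequal numbers of agents and objects, by adding dummy agents or objects.
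\end{remark}

The distribution $D_p$ may have exponentially large support. We next show how to find an explicit decomposition that is almost as good and has exactly the required marginals. We use the theorem of Jerrum, Sinclair and Vigoda~\cite{JSV}: for a positive rational matrix $W$, one can sample from $D_W$ within total variation distance $\zeta$ in time polynomial in the size of $W$ and $1/\zeta$. The convex function below is the usual dual of entropy maximization; see~\cite{SV}.

\begin{theorem}\label{th:alg}
Given a rational SD-envy-free assignment $p$ and a rational $\varepsilon\in(0,1)$, a randomized algorithm running in time polynomial in the size of the input and $1/\varepsilon$ outputs, with probability at least $2/3$, an explicit decomposition $D$ of $p$ with $\env(D)\le\kappa+\varepsilon$.
\end{theorem}

\begin{proof}
Let $\eta=\varepsilon/(4n^2)$ and $\delta=\varepsilon\eta/16$. For $\theta\in\mathbb R^{N\times O}$, let $D^\theta$ be $D_W$ for the matrix with entries $e^{\theta_{h,o}}$, and let $q_\theta$ be its mean. Define
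\[
\Phi(\theta)=\ln\sum_\sigma e^{\langle\theta,\sigma\rangle}-\langle\theta,p\rangle .
\]
Then $\Phi(0)\le n\ln n$, and $\Phi\ge0$ by Fact~\ref{f:birk}. The gradient of $\Phi$ is $q_\theta-p$. Its Hessian is the covariance of a random permutation matrix, and so has norm at most $n$.

Start at $\theta=0$. In each round, use sampling to compute an estimate $v$ of the gradient with Euclidean error at most $\delta/4$. If $\|v\|\le\delta$, stop. Otherwise replace $\theta$ by $\theta-v/n$, which lowers $\Phi$ by at least
\[
\frac{\langle\nabla\Phi,v\rangle-\|v\|^2/2}{n}\ \ge\ \frac{\delta^2}{4n}.
\]
Hence there are $O(n^2\ln n/\delta^2)$ rounds, and the entries of $\theta$ remain polynomially bounded. The numbers $e^{\theta_{h,o}}$ can therefore be approximated to sufficient relative accuracy with polynomially many bits. By~\cite{JSV} and Hoeffding's inequality, polynomial time suffices to make all the estimates accurate with probability at least $5/6$.

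At termination, every entry of $q_\theta$ is within $2\delta$ of the entry of $p$. Thus $\Delta\le4n\delta$ for every pair of agents, and Lemma~\ref{l:envy} gives $\env(D^\theta)\le\kappa+4n\delta$. Draw polynomially many further samples. With probability at least $5/6$, their empirical distribution has marginals within $3\delta$ of $p$ and envy probabilities at most $\kappa+(4n+1)\delta$.

We now correct the marginals. Discard every sample that uses an entry with $p(h)(o)<\eta$. This removes weight at most $n^2(\eta+3\delta)$. Divide the remaining weights by $1+3\delta/\eta$. The weighted sum of the remaining samples is then entrywise at most $p$. The difference is a nonnegative matrix whose rows and columns all have the same sum
\[
\rho\le n^2(\eta+3\delta)+3\delta/\eta .
\]
Decompose it by Fact~\ref{f:birk}. Together with the weighted samples, this gives a decomposition of $p$ whose envy probabilities are at most $\kappa+(4n+1)\delta+\rho\le\kappa+\varepsilon$.
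\end{proof}

\section{Unavoidable envy}

We now show that a constant loss over $1/2$ is necessary. The construction forces a large group of agents to share one random bit, and this bit produces envy. For a single pair of agents, the effect could be cancelled by correlating the rest of their lotteries. We prevent this by making the agents rank one another's objects in many incompatible ways.

\begin{theorem}\label{th:lower}
For every odd prime $r$ and integer $d\ge1$, there is an instance with $4r(r^d+1)$ agents and an SD-envy-free, SD-efficient assignment $p$ such that every decomposition $D$ of $p$ satisfies
\[
\env(D)\ \ge\ \frac12+\frac{(r-1)^2}{8r^2}-\frac1{2r^{(d-1)/2}} .
\]
\end{theorem}

For $d=3$ the bound is at least $5/8-3/(4r)$, which tends to $5/8$. For $r=3$ and $d=6$ it exceeds $0.52$, so the conjecture fails with $8760$ agents. We have not tried to minimize this number.

\begin{proof}
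Let $V=\mathbb F_r^d$ and $k=(r+1)/2$. Arrange $2r^d+2$ \emph{principal} agents around a circle in the following order: one \emph{watcher} for each $x\in V$, a \emph{buffer}, one \emph{target} for each $y\in V$, and a second buffer.

Each principal $v$ has $2r$ objects of her own, divided into sets $L_v$ and $R_v$ of size $r$. If $v'$ follows $v$ on the circle, we call $R_v\cup L_{v'}$ a \emph{pool}. For each pool we add $2r-1$ \emph{filler} agents. There are $2r(2r^d+2)$ agents and equally many objects.

In $p$, each principal receives each of her own objects with probability $1/(2r)$, and each filler receives each object of her pool with probability $1/(2r)$. Every object belongs to one principal and one pool, so $p$ is bistochastic. Every row is uniform on a set of $2r$ objects, which we call its \emph{support}.

We name the objects of watcher $x$ as $o_{x,1},\dots,o_{x,2r}$, with
\[
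L_x=\{o_{x,k+1},\dots,o_{x,k+r}\}.
\]
The objects of target $y$ are $\ell_{y,z}\in L_y$ and $\rho_{y,z}\in R_y$, for $z\in\mathbb F_r$. Fix a master list of all objects in which the targets' objects come first and, for every watcher $x$, the objects $o_{x,1},\dots,o_{x,2r}$ appear in this order.

An agent who is not a watcher ranks her support first, in the order of the master list, and then the other objects in any order. Watcher $x$ places objects into \emph{slots} $1,\dots,2r$ as follows, where $[z]\in\{0,\dots,r-1\}$ represents $z\in\mathbb F_r$ and $x\cdot y$ is the dot product over $\mathbb F_r$:
\[
\begin{array}{ll}
o_{x,s} & \text{is in slot } s,\\
\ell_{y,z} & \text{is in slot } 1+[z+x\cdot y],\\
\rho_{y,z} & \text{is in slot } r+1+[z+x\cdot y].
\end{array}
\]
She prefers lower slots to higher ones and ranks $o_{x,s}$ first within slot $s$. Objects in no slot come last. All other comparisons are arbitrary.

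\begin{claim}
The assignment $p$ is SD-envy-free and SD-efficient.
\end{claim}

\begin{proof}
An agent who is not a watcher has her $2r$ best objects as her support, so her row dominates every other row by Remark~\ref{r:uniform}.

Consider watcher $x$. We check that every support contains at most one object from each of her slots. This is immediate for the support of a principal. A pool shared by two targets has one object in each slot, since its $L$-part fills slots $1,\dots,r$ and its $R$-part fills the others. Because of the buffers, any other pool has slotted objects from at most one principal. It follows that the $s$th best object of any support is in slot $s$ or later, or is in no slot. Agent $x$ weakly prefers $o_{x,s}$ to this object, and Remark~\ref{r:uniform} applies.

For efficiency, take any agent and an object $a$ in her support. Every object she prefers to $a$ is either an earlier object of her support or, if she is a watcher, an object of a target. In both cases it precedes $a$ in the master list. Fact~\ref{f:list} applies.
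\end{proof}

\begin{claim}\label{c:bit}
In an assignment consistent with $p$, either every principal $v$ receives an object of $L_v$, or every principal $v$ receives an object of $R_v$.
\end{claim}

\begin{proof}
The fillers of the pool $R_v\cup L_{v'}$ take all but one of its objects. The remaining object goes to $v$ or to $v'$. Thus $v$ receives an object of $R_v$ exactly when $v'$ does not receive an object of $L_{v'}$, that is, when $v'$ receives an object of $R_{v'}$. Apply this around the circle.
\end{proof}

Define
\[
\psi(s)=
\begin{cases}
0 & \text{if } 1\le s\le k,\\
\min(s-1,r)/r & \text{if } k<s\le k+r,\\
(s-r-1)/r & \text{if } k+r<s\le2r.
\end{cases}
\]
The proof of the next claim is a version of the standard discrepancy bound for inner products, known as Lindsey's lemma; see~\cite{CG}. All averages over $x$, $y$ and $z$ are uniform.

\begin{claim}\label{c:disc}
Let $\sigma$ be consistent with $p$, and let watcher $x$ receive $o_{x,s_x}$. The fraction of pairs $(x,y)$ in which watcher $x$ envies target $y$ differs from $\E_x\psi(s_x)$ by at most $\frac12r^{-(d-1)/2}$.
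\end{claim}

\begin{proof}
Let $c=0$ in the first case of Claim~\ref{c:bit} and $c=r$ in the second. Let $z_y$ be the second index of the object of target $y$. For $z\in\mathbb F_r$, let $\phi_x(z)$ be $1$ if $c+1+[z]<s_x$, and $0$ otherwise. Watcher $x$ envies target $y$ exactly when $\phi_x(z_y+x\cdot y)=1$.

We have $c=0$ exactly when $k<s_x\le k+r$, and so $\E_z\phi_x(z)=\psi(s_x)$. The function $g_x=\phi_x-\psi(s_x)$ thus has mean zero and second moment at most $1/4$. The difference to be bounded is $\xi=\E_y\E_x\,g_x(z_y+x\cdot y)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\xi^2&\le\E_y\bigl(\E_x\,g_x(z_y+x\cdot y)\bigr)^2\\
&\le\E_y\sum_{z\in\mathbb F_r}\bigl(\E_x\,g_x(z+x\cdot y)\bigr)^2\\
&=r\,\E_{x,x'}\,\E_{y,z}\bigl[g_x(z+x\cdot y)\,g_{x'}(z+x'\cdot y)\bigr].
\end{align*}
If $x\ne x'$, the pair $(z+x\cdot y,\ z+x'\cdot y)$ is uniform on $\mathbb F_r^2$, and the inner expectation is zero. The event $x=x'$ has probability $r^{-d}$. Hence $\xi^2\le r^{1-d}/4$.
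\end{proof}

Now let $D$ be any decomposition of $p$. Under $D$, each $s_x$ is uniform on $\{1,\dots,2r\}$. Therefore
\[
\E_D\,\psi(s_x)
=\frac1{2r^2}\Bigl(kr+2\sum_{m=k}^{r-1}m\Bigr)
=\frac12+\frac{(k-1)(r-k)}{2r^2}
=\frac12+\frac{(r-1)^2}{8r^2}.
\]
By Claim~\ref{c:disc}, the average of $\env_{xy}(D)$ over all watchers $x$ and targets $y$ is at least the bound in the theorem. Some pair attains at least the average.
\end{proof}

\section{Pareto optimal decompositions}

We would like an implementation to be efficient as well as fair. For a robust ex post efficient assignment this costs nothing, because every decomposition is Pareto optimal.

\begin{corollary}\label{cor:robust}
Every SD-envy-free and robust ex post efficient assignment has a Pareto optimal decomposition $D$ with $\env(D)\le\kappa$. This holds in particular for the probabilistic serial assignment. The constant $\kappa$ cannot be replaced by any number below $5/8$ in the first statement.
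\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{th:upper}. The probabilistic serial assignment is SD-envy-free and SD-efficient~\cite{BM}, so the second follows from Fact~\ref{f:robust}. The third follows from Theorem~\ref{th:lower} and Fact~\ref{f:robust}.
\end{proof}

Robustness cannot be dropped. As in the hardness proof of~\cite{AMXY}, trading cycles can be used to couple the outcomes of agents in different parts of the market. Here the coupling forces envy.

\begin{theorem}\label{th:expost}
For every $m\ge3$, there is an instance with $3m$ agents and an SD-envy-free, ex post efficient assignment $p$ such that every Pareto optimal decomposition $D$ of $p$ has $\env(D)\ge1-1/m$.
\end{theorem}

\begin{proof}
There are three sets of objects, $A=\{a_1,\dots,a_m\}$, $B=\{b_1,\dots,b_m\}$ and $C=\{c_1,\dots,c_m\}$. Each set has a group of $m$ agents, whose rows in $p$ are uniform on that set. Agent $1$ belongs to the group of $A$, and agent $2$ to the group of $B$. The rankings begin as follows, and the unlisted objects come afterwards in any order.
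\begin{align*}
1:&\quad a_1,\,c_m,\,b_1,\,a_2,\,b_2,\,\dots,\,a_m,\,b_m\\
2:&\quad b_1,\,a_2,\,b_2,\,a_3,\,\dots,\,b_{m-1},\,a_m,\,b_m\\
\text{others in group }A:&\quad a_1,\dots,a_m\\
\text{others in group }B:&\quad b_1,\dots,b_m\\
\text{group }C:&\quad c_1,\dots,c_{m-1},\,b_2,\dots,b_m,\,c_m
\end{align*}
For every agent and every $\ell$, the $\ell$th best object of her own set precedes the $\ell$th best object of each other set. By Remark~\ref{r:uniform}, $p$ is SD-envy-free.

We next show that $p$ is ex post efficient. Number the members of each group $0,\dots,m-1$, giving the number $0$ to agents $1$ and $2$. For $s=1,\dots,m$, let $\sigma_s$ give the objects $a_{s+h}$, $b_{s-1+h}$ and $c_{s+h}$ to the members numbered $h$ of the respective groups, with indices taken modulo $m$. The average of the $\sigma_s$ is $p$. For $s\ge2$, consider the list
\[
a_1,\dots,a_{s-1},\quad b_1,\dots,b_m,\quad c_1,\dots,c_m,\quad a_s,\dots,a_m .
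\]
In $\sigma_s$, agent $1$ holds $a_s$ and prefers only $a_1,\dots,a_{s-1}$, $b_1,\dots,b_{s-1}$ and $c_m$. Agent $2$ holds $b_{s-1}$ and prefers only $b_1,\dots,b_{s-2}$ and $a_2,\dots,a_{s-1}$. Every other agent also prefers only objects that precede her own in the list. For $s=1$ the same is true of the list $a_1,\dots,a_m,b_1,\dots,b_m,c_1,\dots,c_m$. By Fact~\ref{f:list}, every $\sigma_s$ is Pareto optimal.

Finally, let $\sigma$ be Pareto optimal and consistent with $p$. Suppose that $\sigma(1)=a_s$ with $s\ge2$, and let $\sigma(2)=b_t$. If $t\ge s$, then agent $1$ prefers $c_m$ to $a_s$, the holder of $c_m$ prefers $b_t$ to $c_m$, and agent $2$ prefers $a_s$ to $b_t$. These three agents could all gain by trading, a contradiction. Hence $t<s$, and agent $1$ envies agent $2$. In any decomposition, the event $\sigma(1)\ne a_1$ has probability $1-1/m$.
\end{proof}

\section{Conclusions}

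We studied how often envy must occur when an SD-envy-free assignment is carried out. The conjectured guarantee of $1/2$ is false, but a guarantee below $2/3$ holds for every number of agents and is achieved by maximum entropy. For robust ex post efficient assignments it comes together with Pareto optimality, while for ex post efficient assignments the two goals can be in complete conflict.

Three questions remain open. The first is the exact constant, which lies in $[5/8,\ 1/2+1/(2\pi)]$. The second is whether the probabilistic serial assignment always admits the guarantee $1/2$. Our counterexample is SD-envy-free and SD-efficient, but it is not constructed by that rule. The third is the complexity of deciding whether a given SD-envy-free assignment has a decomposition meeting the bound $1/2$, a problem that Theorem~\ref{th:lower} shows to be nontrivial.

\end{document}
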